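\documentclass[10pt, oneside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{teoInt}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Even Artin groups beyond type FC]{Zassenhaus Lie algebras and rigidity of even Artin groups beyond type FC}
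\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd prime $p$ we determine the $p$-Zassenhaus restricted Lie algebra of every Artin group, and we show that Artin groups whose labels have the form $2p^t$ are cohomologically $p$-complete. These results were known under a hypothesis of type FC. For $p=2$ we prove them under a weaker hypothesis, and we show that the presentation of the Lie algebra is false in general. We also prove that the finite quotients of an even Artin group determine its labeled graph among all Artin groups. In particular, the rigidity conjecture of Blasco-García and Paris holds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A right-angled Artin group (RAAG) is closely reflected in its finite $p$-quotients. Its $p$-Zassenhaus restricted Lie algebra has the same presentation as the group \cite{BHS}, its mod $p$ cohomology is that of its pro-$p$ completion \cite{Lorensen}, and its defining graph can be recovered from the group \cite{Droms}, or even from the completion \cite{KW}. Escartín Ferrer, Leoni and Martínez Pérez \cite{ELM} recently obtained versions of these three facts for other Artin groups, under a hypothesis of type FC. The purpose of this paper is to find out what is true without that hypothesis.

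Let $A_\Gamma$ be the Artin group of a labeled graph $\Gamma$. Collapsing the edges with odd label produces an even graph $\Gamma_\ev$, and keeping only the $p$-part of each half-label produces a graph $\Gamma_p$ (see Section~\ref{sec:Artin}). By \cite[Theorem B]{ELM}, the groups $A_\Gamma$ and $A_{\Gamma_p}$ have the same pro-$p$ completion. When $\Gamma_p$ is of type FC, the group $A_{\Gamma_p}$ is built from cyclic and dihedral Artin groups by direct products and amalgams over retracts. Together with a theorem on amalgams from \cite{LMW}, this gives a presentation of the $p$-Zassenhaus restricted Lie algebra $\gr^{[p]}_\bullet(A_\Gamma)$ \cite[Theorem C]{ELM}. The method does not reach a single non-spherical triangle. Our first result is that, for odd $p$, the presentation is nevertheless valid for all Artin groups.

\begin{teoInt}\label{teo:Lie}
{\sl Let $A_\Gamma$ be an Artin group and $p$ a prime. If $p=2$, assume that $\Gamma_2$ has no triangle with labels $2,4,n$ where $n\geq4$. Then $\gr_\bullet^{[p]}(A_\Gamma)$ has, as a restricted Lie algebra, the presentation with generators $V(\Gamma)$ and one relation for each edge $\{\mathfrak a,\mathfrak b\}$:
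\begin{itemize}
\item[1)] $\mathfrak a=\mathfrak b$, when the label is odd,
\item[2)] $[(\mathfrak a+\mathfrak b)^{[p]^t},\mathfrak b]=0$, when the label is $2kp^t$ with $p\nmid k$.
\end{itemize}}
\end{teoInt}

The condition at $p=2$ holds if $\Gamma_2$ is of type FC, and also if one of the labels $2$ and $4$ does not occur in $\Gamma_2$. It cannot be omitted: in Theorem~\ref{teo:example} we exhibit an even Artin group on four generators for which the presentation is wrong.

We prove Theorem~\ref{teo:Lie} by showing that the leading terms of the Salvetti resolution still form a resolution. This also removes the FC hypothesis from the cohomological assertion of \cite[Theorem D]{ELM}.

\begin{teoInt}\label{teo:complete}
{\sl Let $\Gamma$ and $p$ be as in Theorem~\ref{teo:Lie}. Then $A_{\Gamma_p}$ is cohomologically $p$-complete.}
\end{teoInt}

We do not extend the other two assertions of that theorem, which concern the properties of being residually-$p$ and $p$-Magnus. We also do not know whether Theorem~\ref{teo:complete} needs a hypothesis at $p=2$.

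The second half of the paper is about the isomorphism problem. Different graphs may define isomorphic Artin groups \cite{BMMN}, but Blasco-García and Paris \cite{BP} conjectured that this never happens for even graphs. They proved it when the labels lie in $\{2c\}\cup\{2d^r\mid r\geq1\}$ with $c$ and $d$ coprime. Further cases follow from the work of Vaskou on large type \cite{Vaskou} and of Sartori on cycles \cite{Sartori}. By \cite[Theorem E]{ELM}, an isomorphism $A_\Gamma\cong A_\Delta$ implies $\Gamma_p\cong\Delta_p$ if these two graphs are of type FC, and Liu \cite{Liu} has since shown that RAAGs are determined among Artin groups by their finite quotients.

One cannot settle the conjecture one prime at a time. As is pointed out in \cite{ELM}, the triangles with labels $(2,2,12)$ and $(2,4,6)$ have isomorphic $p$-parts for all $p$. We show that metabelian quotients contain the missing information.

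\begin{teoInt}\label{teo:metabelian}
{\sl Let $A_\Gamma$ and $A_\Delta$ be arbitrary Artin groups with the same finite metabelian quotients. Then $\Gamma_\ev\cong\Delta_\ev$ as labeled graphs. In particular $\Gamma_p\cong\Delta_p$ for every prime $p$.}
\end{teoInt}

This proves the conjecture. It also gives the following stronger statement, in which only one of the two graphs is assumed to be even, and which contains Liu's theorem.

\begin{teoInt}\label{teo:rigid}
{\sl Let $A_\Gamma$ be an even Artin group and $A_\Delta$ any Artin group. If they have the same finite quotients, for instance if they are isomorphic, then $\Gamma\cong\Delta$ as labeled graphs.}
\end{teoInt}

Section~\ref{sec:Artin} fixes notation and recalls the Salvetti resolution. Theorem~\ref{teo:Lie} is proved in Section~\ref{sec:Lie} and Theorem~\ref{teo:complete} in Section~\ref{sec:complete}. In Section~\ref{sec:affine}, which is independent of those two sections, we detect the edges with label at least $6$ by means of affine representations. Section~\ref{sec:iso} reassembles the graph and contains the proofs of Theorems~\ref{teo:metabelian} and~\ref{teo:rigid}. The example for $p=2$ occupies Section~\ref{sec:example}.

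\section{Even Artin groups}\label{sec:Artin}

All graphs are finite and simplicial, and a labeled graph carries an integer at least $2$ on each edge. The {\sl Artin group} $A_\Gamma$ is generated by $V(\Gamma)$, and each edge $\{a,b\}$ with label $n$ imposes the equality of the two alternating words $ab\cdots$ and $ba\cdots$ of length $n$. We identify a set of vertices with the subgraph that it induces.

Suppose that $\Gamma$ is {\sl even}, that is, each edge $e$ has an even label $2m_e$. We call $e$ {\sl big} if $m_e\geq2$ and {\sl heavy} if $m_e\geq3$. For a vertex $v$, let $v^\perp$ be the set of vertices joined to $v$ by an edge with label $2$. For an edge $e=\{v,w\}$, let $\lk(e)$ be the set of common neighbors of $v$ and $w$, and put
$$e^\perp=v^\perp\cap w^\perp,\qquad \st(e)=e\cup\lk(e),\qquad \st_2(e)=e\cup e^\perp.$$
A set of vertices is {\sl spherical} if its Coxeter group is finite. In an even graph this means that it is complete and its big edges are pairwise disjoint. The graph is of {\sl type FC} if all its complete subgraphs are spherical.

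\subsection{The even quotient and the \texorpdfstring{$p$}{p}-parts}

Let $\Gamma$ be arbitrary. The vertices of $\Gamma_\ev$ are the classes of the equivalence relation on $V(\Gamma)$ generated by the edges with odd label, or {\sl odd edges}. Two distinct classes are adjacent if some edge of $\Gamma$ joins them, and the label is the greatest common divisor of the labels of all such edges. The relation $(ab)^m=(ba)^m$ says that $(ab)^m$ commutes with $a$, so the integers $m$ for which it holds form a subgroup of $\Z$. Hence $A_{\Gamma_\ev}$ is the quotient of $A_\Gamma$ in which the two ends of each odd edge are identified.

The graph $\Gamma_p$ is obtained from $\Gamma_\ev$ by replacing each label $2kp^t$, $p\nmid k$, by $2p^t$.

\begin{theorem}[{\cite[Theorem B]{ELM}}]\label{teo:prop}
The epimorphism $A_\Gamma\to A_{\Gamma_p}$ induces an isomorphism of pro-$p$ completions.
\end{theorem}

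\subsection{The Salvetti resolution}

Let $\Gamma$ be even and $G=A_\Gamma$, and order the vertices. For an edge $\{v,w\}$ with label $2m$, put
$$\tau_{vw}=\big(1+wv+\dots+(wv)^{m-1}\big)(w-1)\in\F_pG.$$
Expanding the products, one finds
\begin{equation}\label{eq:fox}
(v-1)\tau_{vw}-(w-1)\tau_{wv}=(vw)^m-(wv)^m=0.
\end{equation}
If $X$ is spherical and $w\in X$, let $\tau_{X,w}=\tau_{vw}$ when $w$ lies on a big edge $\{v,w\}\subseteq X$, and $\tau_{X,w}=w-1$ otherwise. Let $\widetilde C_i$ be the free right $\F_pG$-module on symbols $\sigma_X$, one for each spherical set $X=\{w_1<\dots<w_i\}$, and set
\begin{equation}\label{eq:boundary}
\partial\sigma_X=\sum_{j=1}^i(-1)^{j-1}\sigma_{X\setminus w_j}\,\tau_{X,w_j}.
\end{equation}
The element $-\tau_{X,w}$ is the alternating sum of the minimal coset representatives of the Coxeter group of $X\setminus w$ in that of $X$. So, up to signs, $\widetilde C$ is the cellular chain complex of the universal cover of the Salvetti complex \cite{Salvetti}. Even Artin groups are locally reducible, and therefore this cover is contractible \cite{Charney,CD}. We record the consequence.

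\begin{theorem}[\cite{Salvetti,Charney,CD}]\label{teo:Salvetti}
For every even graph, $\widetilde C$ is a free resolution of the trivial $\F_pG$-module $\F_p$.
\end{theorem}

\section{Restricted Zassenhaus Lie algebras without the FC condition}\label{sec:Lie}

The {\sl Zassenhaus series} of a group $G$ is $\gamma_i^{[p]}(G)=\prod_{jp^r\geq i}\gamma_j(G)^{p^r}$, and the sum of its successive quotients is the restricted Lie algebra $\gr_\bullet^{[p]}(G)$. For finitely generated $G$ it depends only on the pro-$p$ completion. Let $\omega$ be the augmentation ideal of $\F_pG$. By Quillen's theorem \cite{Quillen}, the map $g\mapsto g-1$ identifies the restricted enveloping algebra of $\gr_\bullet^{[p]}(G)$ with $\gr(\F_pG)=\bigoplus_n\omega^n/\omega^{n+1}$.

Denote by $L_\Gamma$ the restricted Lie algebra presented in Theorem~\ref{teo:Lie}. A relation of type 2) implies those with larger $t$, so $L_\Gamma=L_{\Gamma_p}$. In view of Theorem~\ref{teo:prop}, we assume in this section and the next that $\Gamma=\Gamma_p$, and we write $V=V(\Gamma)$ and $G=A_\Gamma$.

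For an edge $\{v,w\}$ with label $2q$, put $s=v+w$ and
$$t_{vw}=s^{q-1}w.$$
In the free associative algebra we have $vt_{vw}-wt_{wv}=[s^q,w]$. Hence the restricted enveloping algebra of $L_\Gamma$ is the graded algebra
$$U=U_\Gamma=\F_p\langle V\mid vt_{vw}=wt_{wv}\text{ for every edge }\{v,w\}\rangle.$$
Since $q$ is a power of $p$, we have $\tau_{vw}=(wv-1)^{q-1}(w-1)$. So \eqref{eq:fox} shows that $v\mapsto v-1$ defines an epimorphism
$$\pi:U\to\gr(\F_pG),$$
which sends $t_{vw}$ to the class of $\tau_{vw}$ in $\omega^q/\omega^{q+1}$. Our goal is to show that $\pi$ is injective.

\subsection{Divisibility in the enveloping algebra}

For $X\subseteq V$ we write $XU=\sum_{v\in X}vU$. In this subsection all elements and all equations are homogeneous.

\begin{lemma}\label{lem:basic}
Let $X\subseteq V$.
\begin{enumerate}
\item[i)] $U_X$ is a subalgebra of $U$, and $U$ is a free left $U_X$-module with a homogeneous basis.
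\item[ii)] If $\sum_{v\in X}vx_v=0$ in $U$, then there are elements $y_{vw}=-y_{wv}$, for the edges $\{v,w\}\subseteq X$, such that $x_v=\sum_wt_{vw}y_{vw}$ for every $v\in X$.
\item[iii)] Let $e=\{v,w\}$ be an edge. If $(v+w)x$ or $wx$ lies in $e^\perp U$, then so does $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Killing the vertices outside $X$ defines a retraction $L_\Gamma\to L_X$, so i) follows from the restricted Poincaré--Birkhoff--Witt theorem.

For ii), expanding in a basis over $U_X$ reduces us to $X=V$. Lift the $x_v$ to the free algebra $\Phi$. The defining ideal $I$ of $U$ satisfies $I=\sum(vt_{vw}-wt_{wv})\Phi+\sum vI$. Write $\sum vx_v$ in this form and compare the terms with first letter $v$.

For iii), note that $U_{e\cup e^\perp}=U_e\otimes U_{e^\perp}$, so $U/e^\perp U$ is a free left $U_e$-module by i). By the Poincaré--Birkhoff--Witt theorem again, $U_e$ is free over the subalgebra generated by $v+w$ and over that generated by $w$. Both are polynomial rings, as one sees in the quotient $\F_p[v,w]$.
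\end{proof}

The next lemma is the main step. Its proof is a linear version of Garside's induction on the length of positive braids \cite{Garside}. We need the condition
\begin{equation}\label{eq:star}
v^\perp=w^\perp\quad\text{for every edge }\{v,w\}\text{ with label }4,
\end{equation}
which is empty for odd $p$ and passes to induced subgraphs.

\begin{lemma}\label{lem:key}
Assume \eqref{eq:star}. Let $e=\{v,w\}$ be a big edge and $s=v+w$.
\begin{enumerate}
\item[a)] If $t_{vw}x\in(V\setminus w)U$, then $x\in e^\perp U$.
\item[b)] If $z\in vU+wU$ and $sz\in w^\perp U$, then $z\in e^\perp U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the degree $n$ of $t_{vw}x$, respectively $sz$, for all graphs and all ordered big edges at once. There is nothing to prove for $n\leq1$. Put $q=m_e$. We first draw a consequence of the induction hypothesis:
\begin{equation}\label{eq:clean}
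\text{if }z\in vU+wU\text{ has degree less than }n\text{ and }z=\sum_ut_{vu}y_u,\text{ then }z\equiv t_{vw}y_w \pmod{v^\perp U}.
\end{equation}
Here $u$ runs over the neighbors of $v$. Indeed, let $u\neq w$. If $\{v,u\}$ has label $2$, then $t_{vu}=u\in v^\perp$. If it is big, then $z$ and all the other terms of the sum lie in $(V\setminus u)U$, hence so does $t_{vu}y_u$. By a) we get $y_u\in\{v,u\}^\perp U$. The vertices of $\{v,u\}^\perp$ commute with $t_{vu}$, so $t_{vu}y_u\in v^\perp U$. This proves \eqref{eq:clean}, which holds equally with $v$ and $w$ exchanged.

We prove b). Expanding $z$ in a basis over $U_{e\cup w^\perp}$, we may assume that $V=e\cup w^\perp$, so that $v^\perp=e^\perp$. Apply Lemma~\ref{lem:basic} ii) to $vz+wz\in w^\perp U$ and look at the coefficient of $v$. By \eqref{eq:clean} we obtain
$$z\equiv s^{q-1}wy\pmod{e^\perp U}$$
for some $y$. Multiplying by $s$ gives $ws^qy=s^qwy\in w^\perp U$. Lemma~\ref{lem:basic} ii) for the set $\{w\}\cup w^\perp$ now yields $s^qy\in w^\perp U$. This element has degree $n-1$, and $s^{q-1}y\in vU+wU$, so $s^{q-1}y\in e^\perp U$ by induction. Thus $y\in e^\perp U$ by Lemma~\ref{lem:basic} iii), and $z\in e^\perp U$.

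We prove a). Since $t_{vw}x=(v+w)s^{q-2}wx$, the hypothesis gives $w\cdot s^{q-2}wx\in(V\setminus w)U$. Apply Lemma~\ref{lem:basic} ii), look at the coefficient of $w$, and use \eqref{eq:clean}. We get an element $y$ with
$$s^{q-2}(wx-svy)\in w^\perp U.$$
It follows that
\begin{equation}\label{eq:last}
wx-svy\in e^\perp U.
\end{equation}
For $q=2$ this is immediate from \eqref{eq:star}. For $q\geq3$, apply b) in degree $n-1$ to $z=s^{q-3}(wx-svy)$ and cancel $s^{q-3}$. Rewrite \eqref{eq:last} as $v(vy)+w(vy-x)\in e^\perp U$. By Lemma~\ref{lem:basic} ii) for the set $e\cup e^\perp$, we have $vy\equiv t_{vw}y'$ modulo $e^\perp U$ for some $y'$. So $t_{vw}y'$ lies in $(V\setminus w)U$ and has degree $n-q$, and induction gives $y'\in e^\perp U$. Then $vy\in e^\perp U$, hence $wx\in e^\perp U$ by \eqref{eq:last}, and finally $x\in e^\perp U$.
\end{proof}

\subsection{The graded Salvetti complex}

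For a spherical set $X$ and $w\in X$, let $t_{X,w}=t_{vw}$ when $w$ lies on a big edge $\{v,w\}\subseteq X$, and $t_{X,w}=w$ otherwise. Define a complex $C=C(\Gamma)$ of free right $U$-modules by \eqref{eq:boundary}, with $t$ in place of $\tau$. We have $\partial^2=0$ because $t_{X\setminus w,v}\,t_{X,w}=t_{X\setminus v,w}\,t_{X,v}$: this is a defining relation if $\{v,w\}$ is big, and otherwise it says that two commuting elements commute. The complex is graded if $\sigma_X$ is given the degree
$$d_X=|X|+\sum_{e\subseteq X}(m_e-1).$$

\begin{proposition}\label{prop:exact}
If $\Gamma$ has no triangle with labels $2,4,n$ where $n\geq4$, then $C$ is a free resolution of $\F_p$ over $U$.
\end{proposition}

\begin{proof}
Clearly $H_0(C)=\F_p$, and $H_1(C)=0$ by Lemma~\ref{lem:basic} ii). We show that $H_i(C)=0$ for $i\geq2$ by induction on $|V|$. For a proper subset $Y$ of $V$, let $C_Y=C(Y)\otimes_{U_Y}U\subseteq C$. By induction and Lemma~\ref{lem:basic} i), its only homology is $U/YU$ in degree $0$.

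If two vertices $a,b$ are not adjacent, then $C$ is the sum of $C_{V\setminus a}$ and $C_{V\setminus b}$, whose intersection is $C_{V\setminus\{a,b\}}$. The Mayer--Vietoris sequence gives the result.

So assume that $\Gamma$ is complete. The hypothesis then implies \eqref{eq:star}. Choose a vertex $v$. It suffices to prove that $Q=C/C_{V\setminus v}$ has no homology in degrees at least $2$. This complex has a basis indexed by the spherical sets containing $v$. Those in which $v$ lies on no big edge span a subcomplex $Q'$, which is $C_{v^\perp}$ shifted by one. The quotient $Q/Q'$ is the sum of the complexes $C_{e^\perp}$ shifted by two, over the big edges $e=\{v,w\}$ at $v$. So we only have to prove that the connecting homomorphism
$$\bigoplus_{e}U/e^\perp U\to U/v^\perp U,\qquad (x_w)\mapsto\sum_w\pm t_{vw}x_w$$
is injective. If the sum lies in $v^\perp U$, then $t_{vw}x_w\in(V\setminus w)U$ for each $w$, and Lemma~\ref{lem:key} a) gives $x_w\in e^\perp U$.
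\end{proof}

What remains is a lifting argument of the kind used for mild groups \cite{Labute}.

\bigskip

\noindent{\sl Proof of Theorem \ref{teo:Lie}.} Filter $\widetilde C$ by $F^n\widetilde C=\bigoplus_X\sigma_X\,\omega^{n-d_X}$, where $\omega^j=\F_pG$ for $j\leq0$. The associated graded complex is $C\otimes_U\gr(\F_pG)$. Let $n\geq1$ and assume that $\pi$ is injective in degrees less than $n$. Since $d_X\geq1$ for $X\neq\emptyset$, the modules $\gr\widetilde C_i$ and $C_i$ then agree in degrees at most $n$, for all $i\geq1$.

Let $x\in\ker\pi$ have degree $n$. Write $x=\partial c$ with $c\in C_1$ of degree $n$, and lift $c$ to $\tilde c\in F^n\widetilde C_1$. Then $\partial\tilde c\in\omega^{n+1}=\partial F^{n+1}\widetilde C_1$, so the lift can be chosen to be a cycle. By Theorem~\ref{teo:Salvetti}, $\tilde c=\partial\tilde y$ for some $\tilde y\in\widetilde C_2$. If $\tilde y\in F^j\widetilde C_2$ with $j<n$, then its class in degree $j$ is a cycle of $C$, hence a boundary by Proposition~\ref{prop:exact}. Subtracting a boundary, we can move $\tilde y$ into $F^{j+1}\widetilde C_2$. After finitely many steps $\tilde y\in F^n\widetilde C_2$, and its class $y$ in degree $n$ satisfies $c=\partial y$ in $C$. Thus $x=\partial^2y=0$.

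Hence $\pi$ is an isomorphism. A restricted Lie algebra embeds in its restricted enveloping algebra, so $\pi$ restricts to an isomorphism $L_\Gamma\to\gr_\bullet^{[p]}(G)$.\qed

\section{Cohomology of the pro-\texorpdfstring{$p$}{p} completion}\label{sec:complete}

\begin{definition}
Let $G$ be a group with pro-$p$ completion $\widehat G$. One says that $G$ is {\sl cohomologically $p$-complete} if the natural map $H^i_{\mathrm{cont}}(\widehat G,\F_p)\to H^i(G,\F_p)$ is bijective for all $i$.
\end{definition}

\noindent{\sl Proof of Theorem \ref{teo:complete}.} The completion $\widehat C=\varprojlim\widetilde C/F^n\widetilde C$ is a complex of finitely generated free modules over $\varprojlim\F_pG/\omega^n=\F_p[[\widehat G]]$. As $\pi$ is an isomorphism, its associated graded complex is $C$. By Proposition~\ref{prop:exact} and completeness, $\widehat C$ is a resolution of $\F_p$. The natural map in cohomology is therefore induced by
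$$\Hom_{\F_p[[\widehat G]]}(\widehat C,\F_p)\to\Hom_{\F_pG}(\widetilde C,\F_p),$$
and this is an isomorphism because both resolutions are free on the $\sigma_X$.\qed

\begin{corollary}
Let $p$ be odd and let $A_\Delta$ be any Artin group. The cohomological dimension of its pro-$p$ completion is the largest size of a spherical subset of $\Delta_p$. In particular the completion is torsion-free. Moreover, the Hilbert series of $\gr(\F_pA_\Delta)$ is
$$\Big(\sum_{X\subseteq\Delta_p\ \mathrm{spherical}}(-1)^{|X|}\,t^{d_X}\Big)^{-1}.$$
\end{corollary}

\begin{proof}
Take $\Gamma=\Delta_p$. The differentials of $\Hom(\widehat C,\F_p)$ vanish, which gives the dimension. The series is obtained from the Euler characteristic of $C$ in each degree.
\end{proof}

\section{Affine representations and heavy edges}\label{sec:affine}

In this section $\Gamma$ is arbitrary. We put $G=A_\Gamma$, $\Theta=\Gamma_\ev$ and $V=V(\Theta)$, and we let $R$ be the RAAG on the underlying graph of $\Theta$. There are epimorphisms $G\to A_\Theta\to R$, and the three groups have abelianization $\Z^V$.

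Let $\mathsf M(G)$ be the profinite completion of $G/G''$. By \cite{DFPR}, finitely generated groups with the same finite quotients have isomorphic profinite completions, so the finite metabelian quotients of $G$ determine $\mathsf M(G)$. We call a construction {\sl intrinsic} if it is respected by every isomorphism $\mathsf M(A_\Gamma)\to\mathsf M(A_\Delta)$. We shall see that the heavy edges of $\Theta$, together with some linear data, are intrinsic.

Our tool is a form of the first characteristic variety. These varieties were studied for RAAGs in \cite{DPS} and for even Artin groups in \cite{BC}; for their relation with profinite completions, see \cite{Suciu}. We use $2$-adic coefficients, which make the topology of the space of representations intrinsic too.

\subsection{The space of representations}

Let $\Omega$ be an algebraic closure of $\Q_2$, let $\UU=\{t\in\Omega\mid|t|=1\}$, and let $\mu_m\subseteq\UU$ be the group of $m$-th roots of unity. Let $\Aff$ be the group of maps $z\mapsto tz+x$ with $t\in\UU$ and $x\in\Omega$. Put
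$$\X(G)=\Hom(G,\Aff),\qquad T=\Hom(G,\UU)=\UU^V,$$
with the topology of convergence on generators. The multipliers of $\rho\in\X(G)$ form its {\sl character} $\chi_\rho\in T$. We have closed subspaces $\X(R)\subseteq\X(A_\Theta)\subseteq\X(G)$.

\begin{lemma}
The space $\X(G)$, the topological group $T$ and the map $\rho\mapsto\chi_\rho$ are intrinsic.
\end{lemma}

\begin{proof}
The image of $\rho$ lies in the subgroup $\Aff_r=\{|x|\leq r\}$ for some $r$, and it is defined over a finite extension of $\Q_2$. So it lies in a metabelian profinite group, and $\X(G)$ is the set of continuous homomorphisms $\mathsf M(G)\to\Aff$. For $0<\varepsilon<1$ the subgroup $\{|t-1|\leq\varepsilon,\ |x|\leq\varepsilon r\}$ is open and normal in $\Aff_r$. Hence convergence on generators is the same as uniform convergence on $\mathsf M(G)$. The same argument applies to $T$.
\end{proof}

A {\sl subtorus} of $T$ is the annihilator of a direct summand $W$ of $\Z^V$. It is a divisible group. A {\sl flat} $C$ is a coset of a subtorus, which we call its {\sl direction}; we write $W_C$ for the summand and $\overline W_C$ for its image in $\F_2^V$. We use three elementary facts.
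\begin{itemize}
\item[(F1)] If $w\in\Z^V$ and $\chi(w)$ is not constant on a flat $C$, then its level sets are nowhere dense in $C$. So if finitely many flats cover a non-empty open subset of $C$, then one of them contains $C$.
\item[(F2)] If finitely many cosets of subgroups of $T$ cover a coset of a divisible subgroup, then one of them contains it. This follows from B.~H.~Neumann's lemma, as a divisible group has no proper subgroup of finite index.
\item[(F3)] The annihilator in $\widehat\Z^V$ of the direction of $C$ is $W_C\otimes\widehat\Z$. So an isomorphism $\mathsf M(A_\Gamma)\to\mathsf M(A_\Delta)$ which matches two flats $C$ and $C'$ carries $\overline W_C$ to $\overline W_{C'}$.
\end{itemize}

Say that an edge $\{a,b\}$ is {\sl dead} at $\chi\in T$ if its label is $2m$ and $\chi(ab)\in\mu_m\setminus\{1\}$, or if its label $n$ is odd and $-\chi(a)\in\mu_n\setminus\{1\}$. Otherwise it is {\sl live}. For a dead edge, $\chi(ab)$ belongs to a fixed finite set which does not contain $1$. For a dead odd edge, $|\chi(a)-1|=1$ and the order of $\chi(a)$ is not a prime power.

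The maps $z\mapsto\chi(v)z+x_v$, for $v\in V(\Gamma)$, define a representation of $G$ if and only if every live edge $\{a,b\}$ satisfies
\begin{equation}\label{eq:cocycle}
(\chi(a)-1)x_b=(\chi(b)-1)x_a\quad\text{(even label)},\qquad x_a=x_b\quad\text{(odd label)}.
\end{equation}
Indeed, the Artin relation is this equation multiplied by $\sum_{i<m}\chi(ab)^i$, respectively by $\sum_{i<n}(-\chi(a))^i$. The representation lies in $\X(R)$ if and only if \eqref{eq:cocycle} holds for all edges. On the {\sl support} $\{v\mid\chi(v)\neq1\}$ of $\chi$, substitute $x_v=(\chi(v)-1)c_v$. For an edge inside the support, \eqref{eq:cocycle} becomes $c_a=c_b$. For the other edges it is trivial or has the form $x_u=0$ or $x_u=x_{u'}$, with $u,u'$ outside the support. So the dimension of the fiber of $\X(G)$ over $\chi$ depends only on the support and on the set of dead edges, and that of the fiber of $\X(R)$ depends only on the support.

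\begin{definition}
A flat $C$ {\sl passes through} $\rho\in\X(G)$ if the image in $T$ of every neighborhood of $\rho$ contains a non-empty open subset of $C$.
\end{definition}

\begin{lemma}\label{lem:pass}
\begin{enumerate}
\item[i)] If $C$ passes through $\rho$, and $\{a,b\}$ is an edge of $\Gamma$ such that $\rho(a)$ and $\rho(b)$ do not commute, then this edge is dead on all of $C$, and $\chi(ab)$ is constant on $C$.
\item[ii)] The subspace $\X(R)$ of $\X(G)$ is intrinsic.
\end{enumerate}
\end{lemma}

\begin{proof}
Not commuting is an open condition. So in i) the edge is dead on a non-empty open subset of $C$, and (F1) applies.

For ii), let $T_k(G)$ and $T_k(R)$ be the sets of characters over which the fiber of $\X(G)$, respectively $\X(R)$, has dimension at least $k$. The set $T_k(G)$ is intrinsic. The set $T_k(R)$ is closed and is defined by conditions on the support, so it is a union of coordinate subtori $\UU^S$. At each point of $T_k(G)\setminus T_k(R)$ some edge is dead. By (F2), the maximal divisible subgroups contained in $T_k(G)$ are therefore the maximal coordinate subtori in $T_k(R)$. Call these subtori, for all $k$, {\sl principal}. They form an intrinsic family.

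We claim that $\rho\in\X(R)$ if and only if a principal subtorus passes through $\rho$. No edge is dead at the trivial character. So if a subtorus passes through $\rho$, then by i) adjacent vertices have commuting images, and $\rho\in\X(R)$. Conversely, let $\rho\in\X(R)$, let $k$ be the dimension of the fiber of $\X(R)$ over $\chi_\rho$, and let $C$ be a maximal coordinate subtorus in $T_k(R)$ containing $\chi_\rho$. The linear system defining the fibers has constant rank near $\chi_\rho$ on $C$. Hence its solution $\rho$ extends continuously to a neighborhood of $\chi_\rho$ in $C$.
\end{proof}

\subsection{Components and cuts}

Let $\mathcal V$ be the closure of $\{\chi_\rho\mid\rho\in\X(G)\setminus\X(R)\}$. A character belongs to the latter set when its two fibers have different dimensions, and this depends only on which of finitely many equations $\chi(w)=\zeta$ it satisfies. By (F1), $\mathcal V$ is a finite union of flats. We call the maximal flats in $\mathcal V$ its {\sl components}. By (F2) they are the maximal cosets of divisible subgroups contained in $\mathcal V$, so they form an intrinsic family.

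A {\sl cut} of $\Theta$ is a pair $(S,D)$, where $S\subseteq V$, and $D\neq\emptyset$ is the set of all edges between the two parts of some partition $S=X\sqcup Y$. For $\zeta=(\zeta_d)\in\prod_{d\in D}\mu_{m_d}$, put
$$F(S,D,\zeta)=\{\chi\in T\mid \chi(v)=1\text{ for }v\notin S,\ \ \chi(ab)=\zeta_d\text{ for }d=\{a,b\}\in D\}.$$
If this set is not empty, it is a flat $F$. Indeed, $W_F$ is spanned by $V\setminus S$ and the sums $a+b$ with $\{a,b\}\in D$, and $\Z^V/W_F$ is free, with one generator for each connected component of the bipartite graph $(S,D)$. A vertex of $X$ maps to the generator of its component, and a vertex of $Y$ to the opposite of that generator. We call $F$ a {\sl cut flat} if moreover all $\zeta_d\neq1$. For cut flats, the description of $\Z^V/W_F$ gives:
\begin{itemize}
\item[(C1)] $v\in S$ if and only if $\chi(v)$ is not constant on $F$.
\item[(C2)] An edge $\{a,b\}$ of $\Theta$ belongs to $D$ if and only if $\chi(ab)$ is a constant other than $1$ on $F$; equivalently, if and only if $a,b\in S$ and $a+b\in W_F$. In particular the direction of $F$ determines $(S,D)$.
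\item[(C3)] $F(S,D,\zeta)\subseteq F(S',D',\zeta')$ if and only if $S\subseteq S'$, $D'\subseteq D$ and $\zeta'=\zeta|_{D'}$.
\end{itemize}

Let $F$ be a cut flat with partition $X\sqcup Y$. For $\chi\in F$, send each $v\notin Y$ to $z\mapsto\chi(v)z$ and each $v\in Y$ to $z\mapsto\chi(v)(z-1)+1$. The edges in $D$ are dead and the ends of the other edges have commuting images, so this defines $\rho_\chi\in\X(A_\Theta)$. It depends continuously on $\chi$, so $F$ passes through $\rho_\chi$. If both ends of some edge of $D$ are in the support of $\chi$, then $\rho_\chi\notin\X(R)$. Such characters are dense in $F$, so $F\subseteq\mathcal V$.

\begin{lemma}\label{lem:cuts}
The character of every $\rho\in\X(A_\Theta)\setminus\X(R)$ lies in a cut flat. Every component is either a cut flat or has an odd edge of $\Gamma$ dead on all of it, but not both. Every cut flat is contained in a component which is a cut flat.
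\end{lemma}

\begin{proof}
Choose an edge $\{a,b\}$ of $\Theta$ such that $\rho(a)$ and $\rho(b)$ do not commute. Let $X$ be the set of vertices whose image is non-trivial and commutes with $\rho(a)$, and $Y$ the set of those whose image does not commute with $\rho(a)$. Centralizers of non-trivial elements of $\Aff$ are abelian, so no element of $\rho(X)$ commutes with an element of $\rho(Y)$. Thus all edges between $X$ and $Y$ are dead, which is the first assertion.

If $\rho\notin\X(A_\Theta)$, then an odd edge is dead at $\chi_\rho$. So $\mathcal V$ is covered by the cut flats and by the flats on which an odd edge is dead. By (C1), no odd edge is dead on the whole of a cut flat. The remaining assertions follow from this and (F2).
\end{proof}

Call a component {\sl heavy, with edge $e$}, if it is a cut flat with $D=\{e\}$ and $e$ is heavy. For a subtorus $T'$, regard the components with direction $T'$ as elements of $T/T'$, and let $P(T')$ be the subgroup generated by those of prime power order.

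\begin{proposition}\label{prop:heavy}
A component $C$ with direction $T'$ is heavy if and only if $C\in P(T')$, $|P(T')|\geq3$, and every non-trivial element of $P(T')$ is a component. In that case its edge $e$ satisfies $m_e=|P(T')|$.
\end{proposition}

\begin{proof}
A component on which an odd edge is dead does not have prime power order. So on either side of the equivalence, $T'$ is the direction of a component which is a cut flat, with cut $(S,D)$ say. The non-empty sets $F(S,D,\zeta)$ form a finite subgroup $Z$ of $T/T'$, which the coordinates $\zeta_d$ embed in $\prod_{d\in D}\mu_{m_d}$. By (C2), $P(T')\subseteq Z$. By (C3), whether a cut flat is a component depends only on its cut. Moreover no odd edge is dead on the whole of an element of $Z$. Hence an element of $Z$ is a component if and only if all its coordinates are different from $1$.

If $D=\{e\}$, then $P(T')=Z\cong\mu_{m_e}$, and all the assertions follow. It remains to exclude $|D|\geq2$ when the conditions in the statement hold. In that case each coordinate $\zeta_d$ is injective on $P(T')$. So $P(T')$ is cyclic and its order divides every $m_d$. Choose a prime power $q\geq3$ dividing this order, and a vertex $y$, say in $Y$, which lies on some but not all of the edges of $D$. For $\eta,\eta'\in\mu_q\setminus\{1\}$, consider the character equal to $\eta$ on $y$, to $\eta'$ on $Y\setminus y$, and to $1$ elsewhere. These characters give $(q-1)^2$ distinct components in $Z$ of order dividing $q$. They all lie in $P(T')$, which has only $q-1$ non-trivial elements of order dividing $q$. This is a contradiction.
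\end{proof}

\subsection{Linked components}

Say that two components are {\sl linked} if they both pass through some $\rho\notin\X(R)$. This relation is intrinsic.

\begin{lemma}\label{lem:linked}
Let $C$ be a heavy component with edge $e$, and let $C'$ be a component.
\begin{enumerate}
\item[i)] If $C'$ is linked to $C$, then $C'$ is a cut flat $F(S',D',\zeta')$ with $e\in D'$.
\item[ii)] If $C'$ is such a cut flat, and $C\cap C'$ contains a character with support $e$, then $C'$ is linked to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For ii), let $\chi$ be that character and $e=\{a,b\}$. Name the parts of the two partitions so that $b$ is in the second part. Then both give the same representation $\rho_\chi\notin\X(R)$, and both flats pass through it.

For i), suppose that both pass through $\rho\notin\X(R)$. No odd edge is dead on $C$. By Lemma~\ref{lem:pass} i), the ends of each odd edge have commuting, hence equal, images under $\rho$. So $\rho\in\X(A_\Theta)$. Some edge $\{a,b\}$ has non-commuting images, and $\chi(ab)$ is a constant other than $1$ on $C$ and on $C'$. By (C2) this edge maps to $e$, and it only remains to show that $C'$ is a cut flat.

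Let $\rho'\in\X(G)$ have character $\chi$ and translation parts $x_v$, and let $\varepsilon\geq0$ be the maximum of $|x_v-x_w|$ over the odd edges $\{v,w\}$. Consider the graph formed by the live edges and the odd edges of $\Gamma$ inside the support of $\chi$. The function $c_v=x_v/(\chi(v)-1)$ is constant along live edges, and varies by at most $\varepsilon$ along dead odd edges. On each connected component of the graph, replace it by its value at one vertex. By the ultrametric inequality this changes each $x_v$ by at most $\varepsilon$, and it produces a representation $\rho''\in\X(A_\Theta)$ with the same character. As $\rho'$ tends to $\rho$, $\varepsilon$ tends to $0$, so $\rho''$ tends to $\rho$ and eventually lies outside $\X(R)$. By Lemma~\ref{lem:cuts}, every representation near $\rho$ thus has its character in a cut flat. Now (F1) shows that $C'$ is contained in a cut flat, and being maximal it is equal to it.
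\end{proof}

For $N\subseteq V$, let $\langle N\rangle$ be its span in $\F_2^V$, and let $v^*$ denote the coordinate functional of a vertex $v$. For a heavy edge $e=\{a,b\}$, let $\delta_e$ be the restriction of $a^*+b^*$ to $\langle\st(e)\rangle$. The {\sl span} of a graph on $V$ is the subspace of $\bigwedge^2\F_2^V$ generated by the elements $a\wedge b$ for its edges $\{a,b\}$. Finally, let $\Theta^\circ$ be the graph on $V$ formed by the edges $e$ of $\Theta$ with $m_e$ odd.

\begin{proposition}\label{prop:data}
The following are intrinsic: the spans of $\Theta$ and $\Theta^\circ$; the set of heavy edges of $\Theta$; and, for each heavy edge $e$, the number $m_e$, the subspaces $\langle\st(e)\rangle$ and $\langle\st_2(e)\rangle$, and the functional $\delta_e$.
\end{proposition}

\begin{proof}
A nilpotent group with cyclic abelianization is cyclic, so the ends of an odd edge agree in every nilpotent quotient of $G$. By \cite[Theorem 2.1]{BP}, the kernel of the commutator map $\bigwedge^2\Z^V\to\gamma_2(G)/\gamma_3(G)$ is therefore generated by the elements $m_e\,a\wedge b$, for the edges $e=\{a,b\}$ of $\Theta$. Hence the submodule $K$ of $\bigwedge^2\Z_2^V$ generated by these elements is intrinsic. The reductions modulo $2$ of $K$ and of its saturation are the spans of $\Theta^\circ$ and $\Theta$.

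By Proposition~\ref{prop:heavy}, the heavy components and their numbers $m_e$ are intrinsic. Let $e=\{a,b\}$ be heavy. The pair $(e,\{e\})$ is a cut, and so is $(e\cup\{u\},\{e\})$ for each $u\notin\st(e)$. By Lemma~\ref{lem:cuts} and (C3), there are heavy components $F(S,\{e\},\zeta)$, and the sets $S$ which occur cover $V\setminus\lk(e)$. None of them meets $\lk(e)$, because a cut contains an even number of the edges of each triangle in $S$. Two such components with the same $S$ have the same direction, and two with the same $\zeta$ are linked by Lemma~\ref{lem:linked} ii). Conversely, heavy components which are linked or have the same direction have the same edge. So the heavy edges correspond to the classes of an intrinsic equivalence relation on the heavy components.

Intersecting the spaces $\overline W_C$ over the class of $e$, we obtain by (F3) the intrinsic subspace
$$W_e=\F_2(a+b)\oplus\langle\lk(e)\rangle.$$
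Let $W_e'$ be the space of all $x$ such that $x\wedge W_e$ lies in the span of $\Theta$. It contains $a$ and $b$, and looking at $x\wedge(a+b)$ we see that it is contained in $\langle\st(e)\rangle$. So $\langle\st(e)\rangle=W_e+W_e'$ is intrinsic. So is $\delta_e$, which is the only functional on this space with kernel $W_e$.

Now let $C'=F(S',D',\zeta')$ be linked to a heavy component with edge $e$, so that $e\in D'$. Each vertex of $S'\cap\lk(e)$ is joined to $a$ or $b$ by an edge of $D'$, which is big. Thus $S'\cap\lk(e)$ is disjoint from $e^\perp$, and $S'\cap\st(e)$ lies in one connected component of $(S',D')$. It follows that $\overline W_{C'}\cap\langle\st(e)\rangle$ is the kernel of the functional $\delta_{C'}=\sum_{v\in S'\cap\st(e)}v^*$. So the functionals
$$\delta_{C'}+\delta_e=\sum_{u\in S'\cap\lk(e)}u^*$$
form an intrinsic family, and they vanish on $\langle\st_2(e)\rangle$. We finish by showing that each $u^*$ with $u\in\lk(e)\setminus e^\perp$ is one of them, so that their common kernel is $\langle\st_2(e)\rangle$.

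We may assume that $f=\{b,u\}$ is big. As $m_e\geq3$, there are non-trivial $\zeta_e\in\mu_{m_e}$ and $\zeta_f\in\mu_{m_f}$ with $\zeta_e\neq\zeta_f$. The character with support $e$ given by $\chi(b)=\zeta_f$ and $\chi(a)=\zeta_e/\zeta_f$ lies in a heavy component with edge $e$. It also lies in the cut flat $F(\{a,b,u\},\{e,f\},\zeta)$. Let $C'$ be a component containing the latter. By (C3) and the parity remark above, $D'=\{e,f\}$ and $S'\cap\lk(e)=\{u\}$. Lemma~\ref{lem:linked} ii) shows that $C'$ is as required.
\end{proof}

\section{The isomorphism problem and the proofs of Theorems \ref{teo:metabelian} and \ref{teo:rigid}}\label{sec:iso}

We have to turn the linear data of Proposition~\ref{prop:data} into a bijection of vertices. By a {\sl system} on a finite set $V$ we mean a finite indexed family of unlabeled graphs on $V$ and of subsets of $V$. Over a field $k$, their spans are subspaces of $\bigwedge^2k^V$ and of $k^V$. Write $v\preceq w$ if every subset in the system which contains $v$ also contains $w$ and, in every graph of the system, each neighbor of $v$ other than $w$ is a neighbor of $w$. For $v\neq w$ this says exactly that the transvections $v\mapsto v+\lambda w$ preserve all the spans. Taking commutators of transvections shows that $\preceq$ is a preorder. We denote the associated equivalence relation by $\sim$. If $v\sim w$, then the transposition of $v$ and $w$ is an automorphism of the system.

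The next lemma is a variant of results in \cite[Sections 3 and 4]{BP}, which go back to \cite{KMNR}. We prove it by the familiar device of conjugating maximal tori.

\begin{lemma}\label{lem:torus}
Suppose that a linear isomorphism $M:k^V\to k^{V'}$ carries the spans of a system on $V$ onto the corresponding spans of a system on $V'$. Then the two systems are isomorphic, and they can be identified in such a way that $M$ preserves $\langle w\mid w\succeq v\rangle$ for every $v$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. Let $\mathcal G$ be the identity component of the subgroup of $\mathrm{GL}(k^V)$ which preserves all the spans. It contains the diagonal torus $\mathcal T$, so it is generated by $\mathcal T$ and the root subgroups that it contains \cite[Proposition 13.20]{Borel}. Therefore it preserves the subspaces $\langle w\mid w\succeq v\rangle$. If $\mathcal T'$ is the diagonal torus of $\mathrm{GL}(k^{V'})$, then $M^{-1}\mathcal T'M$ is a maximal torus of $\mathcal G$, and so it equals $g\mathcal Tg^{-1}$ for some $g\in\mathcal G$. Then $Mg$ is a monomial matrix, and its underlying bijection is an isomorphism of the systems. After identifying $V$ and $V'$ by this bijection, $M\in\mathcal Tg^{-1}\subseteq\mathcal G$.
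\end{proof}

\noindent{\sl Proof of Theorem \ref{teo:metabelian}.} Put $\Theta=\Gamma_\ev$ and $\Theta'=\Delta_\ev$. An isomorphism $\mathsf M(A_\Gamma)\to\mathsf M(A_\Delta)$ induces a linear isomorphism $M:\F_2^V\to\F_2^{V'}$ and a bijection $e\mapsto e'$ of heavy edges, which respect all the data in Proposition~\ref{prop:data}. Apply Lemma~\ref{lem:torus} to the system formed by the graphs $\Theta$ and $\Theta^\circ$ and the sets $\st(e)$ and $\st_2(e)$ for $e$ heavy. We may thus assume that $\Theta$ and $\Theta'$ have the same underlying graph, that $\Theta^\circ=\Theta'^\circ$, and that
$$m_e=m_{e'},\qquad\st(e)=\st(e'),\qquad\st_2(e)=\st_2(e'),\qquad\delta_e=\delta_{e'}\circ M,$$
where everything attached to $e'$ is computed in $\Theta'$. The edges $e$ and $e'$ may still be different. Write $v\approx w$ if $v=w$ or the transposition of $v$ and $w$ preserves the unlabeled graphs $\Theta$ and $\Theta^\circ$. This is an equivalence relation, and it is implied by $\sim$. We will find a permutation of $V$ which preserves each $\approx$-class and sends each $e$ to $e'$.

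Let $N$ be an intersection of subsets in the system, and let $\delta=\delta'\circ M$ be functionals on $\langle N\rangle$. For $v\in N$, the functional $\delta$ vanishes on $\langle w\mid w\succeq v\rangle$ if and only if $\delta'$ does. Hence
\begin{equation}\label{eq:max}
\text{the $\preceq$-maximal elements of the supports of $\delta$ and $\delta'$ represent the same $\sim$-classes.}
\end{equation}

\smallskip
\noindent{\sl Step 1: shared vertices.} Let $e\neq f$ be heavy edges. If $e=\{a,b\}$ and $e\cap f=\{b\}$, then $e\cap\st_2(f)=\{b\}$, and in particular $b\not\preceq a$. In that case $\delta_e$ and $\delta_f$ both restrict to $b^*$ on $\langle\st_2(e)\cap\st_2(f)\rangle$. If $e$ and $f$ are disjoint, these two restrictions cannot be equal and non-zero. So $e$ meets $f$ if and only if $e'$ meets $f'$.

\smallskip
\noindent{\sl Step 2: a bijection $\phi_e:e\to e'$.} If the two ends of $e$ are incomparable, then by \eqref{eq:max} there is a bijection $\phi_e$ which preserves $\sim$-classes. Otherwise, by \eqref{eq:max} again, we can write
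$$e=\{a,b\},\qquad e'=\{a',b'\},\qquad a\preceq b,\qquad a'\preceq b',\qquad b\sim b',$$
and we put $\phi_e(a)=a'$ and $\phi_e(b)=b'$. By Step 1, $a$ lies on no other heavy edge of $\Theta$, and $a'$ on no other heavy edge of $\Theta'$. We claim that $a\approx a'$. There are three cases.

Suppose first that $m_e$ is even. Then $a$ is the only vertex of $\st_2(e)\setminus b$ which is not adjacent to $b$ in $\Theta^\circ$, and likewise for $a'$ and $b'$. The automorphism of the system which exchanges $b$ and $b'$ (the identity if $b=b'$) therefore sends $a$ to $a'$. So $a\sim a'$.

Suppose next that $e$ lies in a triangle with another heavy edge $f$, necessarily of the form $\{b,u\}$. On $\langle\st_2(e)\cap\st(f)\rangle$ we have $\delta_e+\delta_f=a^*\neq0$. By Step 1, $f'$ meets $e'$ in $b'$, so on the same space $\delta_{e'}+\delta_{f'}$ has support contained in $\{a'\}$. By \eqref{eq:max}, $a\sim a'$. The argument is the same if $e'$ lies in a triangle with another heavy edge of $\Theta'$.

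In the remaining case $m_e$ is odd and there are no such triangles. As $a\preceq b$, the vertex $a$ and its neighbors in $\Theta$ form the set $\st(e)$. Let $u\neq b$ be a neighbor of $a$ in $\Theta^\circ$. Then $u$ is also a neighbor of $b$ in $\Theta^\circ$. Neither $\{a,u\}$ nor $\{b,u\}$ is heavy, so both have label $2$. Thus $a$ and its neighbors in $\Theta^\circ$ form the set $\st_2(e)$. The same descriptions hold for $a'$, so $a\approx a'$.

\smallskip
\noindent{\sl Step 3: gluing.} If $e\cap f=\{v\}$, then $\phi_e(v)\sim v$ by construction. So $\phi_e(v)$ lies in $e'\cap\st_2(f')=e'\cap f'$, and the same holds for $\phi_f(v)$. Hence the maps $\phi_e$ agree at shared vertices. By symmetry so do their inverses. They therefore define a bijection from the union of the heavy edges of $\Theta$ to the union of those of $\Theta'$, and it keeps each vertex in its $\approx$-class. Extend it to a permutation $\phi$ of $V$ with the same property. Then $\phi$ preserves the unlabeled graphs $\Theta$ and $\Theta^\circ$, and it matches the heavy edges together with their labels. Any other edge has label $2$ if it belongs to $\Theta^\circ$, and label $4$ if it does not. So $\phi:\Theta\to\Theta'$ is an isomorphism of labeled graphs.\qed

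\bigskip

The way in which odd edges are excluded in the next proof is the one used by Liu \cite{Liu} for RAAGs.

\bigskip

\noindent{\sl Proof of Theorem \ref{teo:rigid}.} Theorem~\ref{teo:metabelian} gives $\Delta_\ev\cong\Gamma$, so $A_\Delta$ and $A_{\Delta_\ev}$ have isomorphic profinite completions. Finitely generated profinite groups are Hopfian, so the epimorphism $A_\Delta\to A_{\Delta_\ev}$ induces an isomorphism of these completions. Thus the two ends of an odd edge of $\Delta$ would be equal in every finite quotient of $A_\Delta$. But they are distinct in the Coxeter group of $\Delta$, which is finitely generated and linear, hence residually finite. So $\Delta$ has no odd edges, and $\Delta=\Delta_\ev\cong\Gamma$.\qed

\begin{remark}
Liu \cite{Liu} asks whether the pro-$p$ completion of $A_\Gamma$ alone determines $\Gamma_p$. It does, essentially by the method of \cite[Theorem 5.1]{BP}. The completion determines the submodule $K$ of $\bigwedge^2\Z_p^V$ generated by the elements $m_e\,a\wedge b$. The reduction modulo $p$ of $\{x\mid p^jx\in K\}$ is the span of the edges with $p^{j+1}\nmid m_e$, and Lemma~\ref{lem:torus} applies to these graphs.
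\end{remark}

\section{An additional relation at the prime \texorpdfstring{$2$}{2}}\label{sec:example}

We close by showing that Theorem~\ref{teo:Lie} needs a hypothesis when $p=2$. Let $\Gamma$ be the complete graph on $a_1,a_2,a_3,b$ in which the edges $\{a_i,b\}$ have label $4$ and the edges $\{a_i,a_j\}$ have label $2$. We use the notation of Section~\ref{sec:Lie}.

\begin{theorem}\label{teo:example}
For this graph, $\pi:U\to\gr(\F_2A_\Gamma)$ is not injective in degree $7$. Consequently $\gr^{[2]}_\bullet(A_\Gamma)$ is not isomorphic to $L_\Gamma$.
\end{theorem}

\begin{proof}
Throughout, $\{i,j,l\}=\{1,2,3\}$. In the $\F_2$-algebra freely generated by $b$ and three commuting elements $a_i$, let $\alpha_i=[a_i,-]$. The algebra $U$ is the quotient by the elements
$$r_i=[(a_i+b)^2,b]=\alpha_i^2(b)+\alpha_i(b^2).$$
The operators $P_i=\alpha_j\alpha_l(\alpha_j+\alpha_l)$ satisfy $\sum_iP_i\alpha_i=\sum_iP_i\alpha_i^2=0$, so $\sum_iP_i(r_i)=0$. On the other hand,
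$$\big((1+a_i)(1+b)\big)^2-\big((1+b)(1+a_i)\big)^2=r_i+\alpha_i(ba_ib).$$
The left side vanishes when $1+a_i$ and $1+b$ are sent to the generators of $A_\Gamma$. Therefore the homogeneous element of degree $7$
$$E=\sum_iP_i\alpha_i(ba_ib)=\alpha_1\alpha_2\alpha_3\sum_{i\neq j}\alpha_j(ba_ib)$$
vanishes in $\F_2A_\Gamma$, and $\pi(E)=0$. We construct a $U$-module on which $E$ acts non-trivially.

Let $B$ be the free associative $\F_2$-algebra on eight letters $b_I$, $I\subseteq\{1,2,3\}$, with $b_\emptyset=b$. Let $d_i$ be the derivation with $d_ib_I=b_{I\cup i}$ for $i\notin I$ and $d_ib_I=0$ for $i\in I$. The $d_i$ commute and have square zero. Put $d_I=\prod_{i\in I}d_i$. Let $h_i$ be the derivation with $h_ib_I=d_I(b^2)$ for $i\in I$ and $h_ib_I=0$ for $i\notin I$. It commutes with $d_j$ and $d_l$, as one checks on the letters. Put $\partial_i=d_i+h_i$ and
$$f_{ij}=[b,[b_i,b_j]]=bb_ib_j+bb_jb_i+b_ib_jb+b_jb_ib.$$
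Let $N$ be the span of all the elements $d_Jf_{ij}$ and all the words of length at least $4$. It is an ideal, and it is stable under the $\partial_i$.

The derivation $[\partial_i,\partial_j]$ kills $b_I$ unless $i,j\in I$. Indeed, both compositions give $b_{I\cup\{i,j\}}$ if neither index is in $I$, and $d_{I\cup\{i,j\}}(b^2)$ if exactly one is. If $i,j\in I$, then, since $d_{ij}(b^2)=[b,b_{ij}]+[b_i,b_j]$,
$$[\partial_i,\partial_j]b_I=(h_i+h_j)d_I(b^2)=d_{I\setminus\{i,j\}}\big([[b,b_i],b_j]+[b_i,[b,b_j]]\big)=d_{I\setminus\{i,j\}}f_{ij}\in N.$$
So the $\partial_i$ commute on $B/N$. Moreover $\partial_i^2b=\partial_i(b^2)$. Hence $B/N$ is a left $U$-module, with $a_i$ acting as $\partial_i$ and $b$ by left multiplication. In this module
$$E\cdot1=\partial_1\partial_2\partial_3\sum_{i\neq j}\partial_j(bb_i)=\partial_1\partial_2\partial_3\sum_{i<j}[b_i,b_j].$$
Modulo words of length at least $4$ we have
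$$\partial_i\partial_j[b_i,b_j]=\partial_i\big([b_{ij},b_j]+[b_i,d_j(b^2)]\big)=[b_i+b_j,d_{ij}(b^2)].$$
Apply $\partial_l$ and add over the three pairs. The terms containing $d_{123}(b^2)$ cancel, and we are left with
$$E\cdot1=\sum_{i<j}\big[b_{il}+b_{jl},\,[b,b_{ij}]+[b_i,b_j]\big].$$
The word $b_{23}b_1b_3$ has coefficient $1$ in this expression. We check that it has coefficient $0$ in every element of $N$. Counting indices, it can only appear in $d_{13}f_{23}$ and $d_{23}f_{13}$. It does not appear in the first, because the middle letter of each word of $f_{23}$ is $b_2$ or $b_3$. In the second it appears twice, once from $bb_1b_3$ and once from $b_3b_1b$. Thus $E\cdot1\neq0$, and $E\neq0$ in $U$.

The restricted enveloping algebras of $L_\Gamma$ and $\gr^{[2]}_\bullet(A_\Gamma)$ therefore have different dimensions modulo the eighth power of the augmentation ideal, which proves the last assertion.
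\end{proof}

\end{document}
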